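\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Recovery of shock waves by convex minimization]
{Recovery of shock waves by convex minimization for hyperbolic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Brenier attached a concave maximization problem to every system of conservation laws with a convex entropy. For the Burgers equation he recovered from it the final value of solutions with shocks, and he left the case of shocks open for other equations. Allowing a weight in time, we show that piecewise smooth solutions of the one-dimensional isentropic Euler equations, with non-interacting shocks of any strength, are recovered if and only if the adiabatic exponent is $\gamma=3$. They are recovered for every $\gamma>1$ if the momentum flux is minimized in place of the entropy. In dimension $d$, the entropy recovers no shock when $1\le\gamma<1+2/d$. For scalar laws with strictly convex flux, a single maximization gives any bounded entropy solution on the whole time interval, and we determine the entropies for which this is possible.

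\subsubsection*{Keywords}
Conservation laws, shock waves, entropy solutions, gas dynamics, convex duality, entropy rate criterion.

\section*{Introduction}
We consider the Cauchy problem
\begin{equation}\label{system}
\p_tU+\nabla\cdot\F(U)=0,\qquad U(0,\cdot)=U_0,
\end{equation}
on $Q=(0,T)\times\T^d$, where $\T=\R/\mathbb Z$. The unknown takes its values in a convex open set $\mathcal W\subset\R^m$, on which $\F$ is smooth. We have two examples in mind. The first is the scalar law
\begin{equation}\label{scalar}
\p_tu+\p_x\F(u)=0,\qquad d=1,\quad \mathcal W=\R,
\end{equation}
for which every convex function is an entropy. The second is the Euler system with exponent $\gamma\ge1$,
\begin{equation}\label{Euler}
\p_t\rho+\nabla\cdot q=0,\qquad \p_tq+\nabla\cdot\Pi(U)=0,\qquad
\Pi(U)=\frac{q\otimes q}{\rho}+\rho^\gamma\,\mathrm{Id},
\end{equation}
where $U=(\rho,q)\in(0,\infty)\times\R^d$. Its entropy is the energy
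$$
\E(U)=\frac{|q|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1},
$$
the last term being replaced by $\rho\log\rho$ in the isothermal case $\gamma=1$.

Let $\mathcal A$ be the space of functions $W:Q\to\R^m$ which are integrable together with their first derivatives and have zero trace at $t=T$. A \emph{bounded weak solution} is a function $U$, valued in a compact subset of $\mathcal W$, such that
\begin{equation}\label{weak}
\int_Q\big(\p_tW\cdot U+DW:\F(U)\big)+\int_{\T^d}W(0,\cdot)\cdot U_0=0
\end{equation}
for all smooth $W\in\mathcal A$, and hence, by density, for all $W\in\mathcal A$.

A \emph{weight} is a nonincreasing $C^1$ function $h$ on $[0,T]$ which is positive on $[0,T)$. Given a weight and a smooth convex \emph{cost} $\C:\mathcal W\to\R$, one may try to minimize
$$
I(U)=\int_Qh(t)\,\C(U)
$$
among weak solutions. If $W$ is used as a multiplier for (\ref{weak}) and the minimization in $U$ is done first, one arrives at the concave problem
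\begin{equation}\label{max}
J=\sup_{W\in\mathcal A}\mathcal J(W),\qquad
\mathcal J(W)=-\int_QK(t,\p_tW,DW)-\int_{\T^d}W(0,\cdot)\cdot U_0,
\end{equation}
where
\begin{equation}\label{K}
K(t,A,B)=\sup_{V\in\mathcal W}\;A\cdot V+B:\F(V)-h(t)\,\C(V).
\end{equation}
With $h=1$ and $\C=\E$ this is the problem of Brenier \cite{B1,B2}. (The class $\mathcal A$ lies between his smooth trial functions and his generalized solutions of bounded variation.) The weights are due to Vorotnikov \cite{V2,V3}.

For a bounded weak solution $U$ and $W\in\mathcal A$, (\ref{weak}) gives
\begin{equation}\label{gap}
I(U)-\mathcal J(W)=\int_Q\Big(K(t,\p_tW,DW)-\p_tW\cdot U-DW:\F(U)+h\,\C(U)\Big),
\end{equation}
and the integrand is nonnegative. Thus $J\le I(U)$, and we call $U$ \emph{optimal} if $J=I(U)$. We say that $W$ \emph{calibrates} $U$ if, for almost every $(t,x)$, the supremum defining $K(t,\p_tW,DW)$ is attained at $V=U(t,x)$. This is the way in which a solution is read off from (\ref{max}). By (\ref{gap}), if some $W$ calibrates $U$, then $U$ is optimal, and the maximizers of (\ref{max}) are exactly the functions that calibrate $U$.

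Brenier proved that smooth solutions are calibrated when $T$ is small \cite[Theorem 1.1]{B1}. For the Burgers equation with smooth data and any $T$, he found a maximizer which calibrates a shock-free substitute of the entropy solution; the two agree at time $T$ \cite[Theorem 2.2]{B1}. He left open whether shocks can be recovered for other equations. The restriction on $T$ for strong solutions has since been removed for many models, by weights \cite{V2,V3} or by costs centered at a guess of the solution \cite{ASZ}. In particular \cite{V3} treats (\ref{Euler}), with strong solutions that are continuous. Uniqueness of the maximizer in the presence of a strong solution is proved for quadratic equations in \cite{V1}. The Burgers substitute is studied further in \cite{V3,MS}, and in \cite{KA} shocks are computed by restarting a dual problem on short time intervals. We know of no earlier theorem recovering a shock of a system from (\ref{max}).

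In section \ref{s1} we state such a theorem for a class of $2\times2$ systems which contains (\ref{Euler}) with $d=1$. The cost is the nonlinear component of the flux, which for $\gamma=3$ is twice the energy. The proof is given in section \ref{s4}. In section \ref{s2} we extend Brenier's Burgers theorem to all fluxes with $\F''>0$, all bounded data and all intermediate times; the cost is again the flux. In section \ref{s3} we show that other entropies fail, both for scalar laws and for (\ref{Euler}). So the general answer to Brenier's question is negative, already for his example of the isothermal Euler equations. The Burgers equation is special because its entropy $u^2/2$ is also its flux.

Several of our tools have a history. Adjoint problems with discontinuous coefficients are a classical route to uniqueness of entropy solutions, going back to Oleinik; see \cite{LX}. The scalar maximizer is essentially a reversible solution of a transport equation in the sense of Bouchut and James \cite{BJ}. Theorem \ref{noshock} uses comparison with time-dependent translates, a method of Brenier which was developed for mean-field games in \cite{PS,GM}.

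\section{Recovery of shock waves for systems}\label{s1}
Let $d=1$, $U=(\rho,q)$, and consider
\begin{equation}\label{two}
\p_t\rho+\p_xq=0,\qquad\p_tq+\p_xf(\rho,q)=0,
\end{equation}
where $f$ is smooth and convex, with $f_q^2+4f_\rho>0$. The characteristic speeds $\lambda_1<\lambda_2$ and the eigenvectors of $D\F$ are given by
$$
\lambda_1+\lambda_2=f_q,\qquad\lambda_1\lambda_2=-f_\rho,\qquad r_i=(1,\lambda_i).
$$
Gas dynamics corresponds to $f=q^2/\rho+p(\rho)$, with $p'>0$ and $p''\ge0$.

We say that a bounded weak solution is \emph{piecewise smooth with separate shocks} if it is $C^2$ up to the boundary between finitely many pairwise disjoint $C^2$ curves $x=s_k(t)$, $0\le t\le T$, and if each curve satisfies, on all of $[0,T]$, one of the two Lax conditions
\begin{equation}\label{lax}
\begin{aligned}
&\text{1-shock:}&&\lambda_1(U^-)>s_k'>\lambda_1(U^+),&&s_k'<\lambda_2(U^+),\\
&\text{2-shock:}&&\lambda_2(U^-)>s_k'>\lambda_2(U^+),&&s_k'>\lambda_1(U^-).
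\end{aligned}
\end{equation}
Here $U^-$ and $U^+$ are the left and right traces. Both families may be present, and nothing is assumed to be small. For the local existence of such solutions, see \cite{LY}. We denote by $\delta(t,x)$ the distance from $x$ to the nearest shock at time $t$, with $\delta=+\infty$ if there is none.

\begin{Theorem}\label{main}
Let $U$ be a solution of (\ref{two}) on $[0,T]$ which is piecewise smooth with separate shocks. There are constants $N_0,c,C>0$ such that, for
$$
\C=f,\qquad h(t)=(T-t)^N,\qquad N\ge N_0,
$$
problem (\ref{max}) has a unique maximizer $W=(W_1,W_2)$. It is of class $C^{1,1}$ and calibrates $U$. For $t<T$, the function $\sigma=h-\p_xW_2$ satisfies
\begin{equation}\label{sigma}
c\,\omega\le\sigma\le C\omega,\qquad\text{where }\ \omega=\min\{h,\ |h'|\,\delta\}.
\end{equation}
Thus the shocks form the zero set of $\sigma$, and away from them
\begin{equation}\label{formula}
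\nabla f(U)=\frac1\sigma\big(\p_tW_1,\ \p_tW_2+\p_xW_1\big).
\end{equation}
If $f$ is strictly convex, this formula determines $U$.
\end{Theorem}

For the Euler equations with $\gamma>1$, formula (\ref{formula}) reads
$$
\frac q\rho=\frac{\p_tW_2+\p_xW_1}{2\sigma},\qquad
\gamma\rho^{\gamma-1}=\frac{q^2}{\rho^2}+\frac{\p_tW_1}{\sigma}.
$$
If $\gamma=3$, then $f=2\E$, so that $W/2$ solves the weighted problem for the entropy itself. The maximization problem contains no entropy inequality and no information on the position of the shocks at positive times. It depends on the solution only through $U_0$ and the threshold $N_0$. The theorem does not cover the formation or the collision of shocks, which we leave open.

\subsubsection*{Remark: maximal dissipation}
Let $\tilde U$ be any bounded weak solution with the same data as $U$. By (\ref{gap}) and (\ref{formula}),
\begin{equation}\label{stab}
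I(\tilde U)-I(U)=\int_Q\sigma\,\big(f(\tilde U)-f(U)-\nabla f(U)\cdot(\tilde U-U)\big).
\end{equation}
Let $\gamma=3$. If the total energy of $\tilde U$ is at most that of $U$ for almost every $t<T$, it follows that $\tilde U=U$. This is a form of Dafermos' entropy rate principle \cite{Da1}, which is proved in \cite{V3} for strong solutions.

The conclusion persists if $U$ is regarded as a planar solution on $\T^d$ and $\tilde U$ is any bounded weak solution in dimension $d$. Indeed $2\E=f(\rho,q_1)+|q_\perp|^2/\rho$, where $q_\perp=(q_2,\dots,q_d)$. If we extend $W$ by zero components, (\ref{stab}) only acquires the extra term $\int_Qh|\tilde q_\perp|^2/\tilde\rho$. By contrast, for $1\le\gamma<3$ Chiodaroli and Kreml \cite{CK} found two-dimensional weak solutions which dissipate faster than certain planar Riemann solutions.

\section{Recovery of entropy solutions for scalar laws}\label{s2}
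For scalar laws no regularity is needed, and the weight can be fixed in advance.

\begin{Theorem}\label{scalarthm}
Assume $\F''>0$, and let $u$ be the entropy solution of (\ref{scalar}) with $u_0\in L^\infty(\T)$. Take $\C=\F$, any $T>0$ and any weight $h$. Then (\ref{max}) has a unique maximizer $W$. It calibrates $u$, and
\begin{equation}\label{cal}
\sigma:=h-\p_xW\ge0,\qquad\p_tW=\sigma\,\F'(u).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] if $h$ is strictly decreasing, then $\sigma>0$ and $u=(\F')^{-1}(\p_tW/\sigma)$ almost everywhere in $Q$;
\item[(ii)] if $h(T)>0$, then $\p_tW(t,\cdot)/h(T)\to\F'(u(T,\cdot))$ in $L^1(\T)$ as $t\uparrow T$.
\end{enumerate}
\end{Theorem}

With $\F=u^2/2$ and $h=1$, part (ii) gives back Brenier's recovery of $u(T,\cdot)$. By part (i), an arbitrarily small decrease of the weight is enough to see the whole solution, and no substitute appears. The optimality of $u$ is another form of a classical fact, also used in \cite{B1}: its potential is the largest subsolution of a Hamilton--Jacobi equation.

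\subsubsection*{Proof of Theorem \ref{scalarthm}}
Put $b=\F'(u)$. We use the following standard facts \cite{Da,Ho}: $u$ is bounded, belongs to $C([0,T];L^1)$, and satisfies Oleinik's inequality $\p_xb\le1/t$.

Since $\F''>0$, a function $W\in\mathcal A$ calibrates $u$ if and only if (\ref{cal}) holds. We lift to $x\in\R$ and set $G=h(t)x-W$. Then (\ref{cal}) and $W(T,\cdot)=0$ become
\begin{equation}\label{G}
\p_xG\ge0,\qquad\p_tG+b\,\p_xG=h'(t)x,\qquad G(T,x)=h(T)x.
\end{equation}
For a flow $X(\tau;t,x)$, with $X(t;t,x)=x$, we write
$$
G[X](t,x)=\int_{(t,T]}X(\tau;t,x)\,d\mu(\tau),
$$
where $\mu\ge0$ is the measure $-h'(\tau)d\tau$ plus a mass $h(T)$ at $\tau=T$. Note that $\mu((t,T])=h(t)$ for $t<T$.

\emph{Existence.} Let $b_\epsilon$ be a mollification of $b$ in $x$, with flow $X_\epsilon$. Then $G[X_\epsilon]$ solves (\ref{G}) with $b_\epsilon$ in place of $b$, and Oleinik's inequality gives $0\le\p_xX_\epsilon\le\tau/t$. So the periodic function $W_\epsilon=hx-G[X_\epsilon]$ satisfies
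$$
|W_\epsilon|\le C(T-t),\qquad0\le\sigma_\epsilon:=h-\p_xW_\epsilon\le C/t,\qquad\p_tW_\epsilon=\sigma_\epsilon b_\epsilon.
$$
A subsequence converges to some $W$, locally uniformly on $(0,T]\times\T$. Since $b_\epsilon\to b$ in $L^1$, the limit satisfies (\ref{cal}). As $\int_\T\sigma=h$, the derivatives of $W$ are integrable on $Q$, and $W\in\mathcal A$.

\emph{Proof of (i) and (ii).} By periodicity, $\int_\T|\p_xb_\epsilon(t,\cdot)|\le2/t$. Therefore
$$
\int_0^1|\p_xX_\epsilon(\tau;t,x)-1|\,dx
\le\int_t^\tau\!\!\int_0^1|\p_xb_\epsilon(r,X_\epsilon)|\,\p_xX_\epsilon\,dx\,dr\le\frac{2(\tau-t)}t .
$$
Fix $0<t<\tau\le T$ and let $a=\mu((t,\tau])$. Since $\sigma_\epsilon\ge\int_{(t,\tau]}\p_xX_\epsilon\,d\mu$, weak lower semicontinuity gives
$$
\int_\T(a-\sigma(t,\cdot))_+\le\frac{2a(\tau-t)}t .
$$
If $h$ is strictly decreasing, then $a>0$, so the set $\{\sigma(t,\cdot)=0\}$ has measure at most $2(\tau-t)/t$. Letting $\tau\downarrow t$ proves (i). For $\tau=T$ we have $a=h(t)=\int_\T\sigma$, so $\sigma(t,\cdot)\to h(T)$ in $L^1$ as $t\uparrow T$. This proves (ii).

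\emph{Uniqueness.} Every maximizer calibrates $u$, and so gives a solution $G$ of (\ref{G}). Fix $t_0>0$ and put $\Lambda=1/t_0$. For $t\ge t_0$, define
$$
b^+(t,x)=\frac1\epsilon\int_{x-\epsilon}^xb(t,y)\,dy+\Lambda\epsilon,\qquad
b^-(t,x)=b^+(t,x+\epsilon)-2\Lambda\epsilon.
$$
These fields are bounded and Lipschitz in $x$. Since $b-\Lambda x$ is nonincreasing in $x$, they satisfy $\p_xb^\pm\le\Lambda$ and $b^-\le b\le b^+$. From $\p_xG\ge0$ we get
$$
\p_tG+b^-\p_xG\le h'x\le\p_tG+b^+\p_xG.
$$
Integration along the bi-Lipschitz flows $X^\pm$ of $b^\pm$ yields $G[X^-]\le G\le G[X^+]$ almost everywhere in $\{t>t_0\}$. Now $Z=X^-+\epsilon$ solves $\dot Z=b^+(\tau,Z)-2\Lambda\epsilon$. By Gronwall's lemma, $|X^+-X^-|\le C\epsilon$, with $C$ depending only on $t_0$ and $T$. Hence two maximizers differ by $O(\epsilon)$ on $\{t>t_0\}$ for every $\epsilon$, and they coincide.
\subsubsection*{End of proof}

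\section{Shocks that the entropy does not recover}\label{s3}
In this section the cost is the entropy, $\C=\E$. The time $T$ and the weight $h$ are arbitrary; in particular $h=1$ is allowed.

\begin{Theorem}\label{noshock}
Let $U=(\rho,q)$ be a bounded weak solution of (\ref{Euler}). Assume one of the following:
\begin{enumerate}
\item[(a)] $d\ge1$, $1\le\gamma<1+2/d$, and $w=\rho$;
\item[(b)] $d=1$, $\gamma>3$, and $w=q/\rho$.
\end{enumerate}
If $U$ is optimal, then
\begin{equation}\label{H1}
\int_{t_0}^T\!\!\int_{\T^d}h\,|\nabla w|^2<\infty\qquad\text{for all }t_0\in(0,T).
\end{equation}
If moreover $h(T)>0$, then $w(T,\cdot)$ does not jump across any piece of $C^1$ hypersurface.
\end{Theorem}

Here $U(T,\cdot)$ is the weak limit of $U(t,\cdot)$, and a jump means distinct continuous one-sided limits. Both the density and the velocity jump at a shock. Theorems \ref{main} and \ref{noshock} therefore give the following dichotomy. \emph{For $d=1$, a piecewise smooth solution of (\ref{Euler}) with separate shocks, having at least one shock, is optimal for the energy and some weight if and only if $\gamma=3$.}

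The last assertion of the theorem also excludes recovery at time $T$ through a substitute, when $h=1$. Indeed, a bounded weak solution which is calibrated by some $W\in\mathcal A$ is optimal for its own initial data, whatever they are. So it cannot end with a shock.

\begin{Theorem}\label{rigid}
Consider (\ref{scalar}) with any smooth non-affine flux $\F$ and any smooth entropy with $\E''>0$. All bounded entropy solutions are optimal if and only if $\F''/\E''$ is constant.
\end{Theorem}

Both proofs use an upper bound for $J$. Let $K_1(A,B)$ be (\ref{K}) with $h=1$, and let
$$
L(V,M)=\sup_{A,B}\;A\cdot V+B:M-K_1(A,B).
$$
The function $L$ is convex, with $L(V,M)\ge\E(V)=L(V,\F(V))$ for $V\in\mathcal W$. Suppose that $(\tilde U,M)$ is bounded and solves $\p_t\tilde U+\nabla\cdot M=0$ weakly, with data $U_0$. Then $\mathcal J(W)=\int_Q(\p_tW\cdot\tilde U+DW:M-K)$ for all $W\in\mathcal A$, and so
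\begin{equation}\label{relax}
J\le\int_Qh\,L(\tilde U,M).
\end{equation}

\subsubsection*{Proof of Theorem \ref{noshock}}
Let $\theta=1/2$ in case (a) and $\theta=1/(\gamma-1)$ in case (b). Suppose $K_1(A,B)<\infty$. Then the symmetric part of the block of $B$ which multiplies $\Pi$ is at most $\theta\,\mathrm{Id}$. To see this, let $|q|\to\infty$ with $\rho=1$ in case (a), and let $\rho\to\infty$ with $q=0$ in case (b). Consequently, for $V=(\rho,q)$ and any symmetric matrix $P\ge\Pi(V)$,
\begin{equation}\label{Lbound}
L(V,(q,P))\le\E(V)+\theta\tr(P-\Pi(V))=\theta\tr P+\Psi(V),
\end{equation}
where $\Psi=\E-\theta\tr\Pi$. In case (a), $\Psi$ depends only on $\rho$, and
$$
\Psi''=\gamma\rho^{\gamma-2}\big(1-d(\gamma-1)/2\big)>0.
$$
In case (b), $\Psi=(\frac12-\theta)q^2/\rho$ with $\theta<\frac12$. In both cases, for $V^\pm$ in a compact subset of $\mathcal W$,
\begin{equation}\label{jensen}
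\frac{\Psi(V^+)+\Psi(V^-)}2-\Psi\Big(\frac{V^++V^-}2\Big)\ge c\,|w(V^+)-w(V^-)|^2.
\end{equation}
(For $q^2/\rho$, the left-hand side equals $\rho^+\rho^-(w^+-w^-)^2/(2\rho^++2\rho^-)$.)

Choose a smooth $\zeta(t)\in[0,1]$ which vanishes near $0$ and equals $1$ on $[t_0,T]$. For $y\in\R^d$ with $|y|\le1$, define $U^\pm$ by
$$
\rho^\pm(t,x)=\rho(t,x\pm\zeta y),\qquad q^\pm(t,x)=q(t,x\pm\zeta y)\mp\zeta'\rho^\pm y.
$$
These functions have data $U_0$, and a change of variables in (\ref{Euler}) gives
$$
\p_t\rho^\pm+\nabla\cdot q^\pm=0,\qquad\p_tq^\pm+\nabla\cdot\Pi(U^\pm)=\mp\zeta''\rho^\pm y.
$$
The mean of the two forces is $-\nabla\cdot S$, where
$$
S=\frac{\zeta''}2\;y\otimes y\int_{-\zeta}^{\zeta}\rho(t,x+ry)\,dr,\qquad|S|\le C_0|y|^2.
$$
Set
$$
\tilde U=\frac{U^++U^-}2,\qquad P=\frac{\Pi(U^+)+\Pi(U^-)}2+S+C_0|y|^2\,\mathrm{Id}.
$$
Then (\ref{relax}) applies with $M=(\tilde q,P)$. Also $P\ge\Pi(\tilde U)$, because $V\mapsto\xi\cdot\Pi(V)\xi$ is convex for each $\xi\in\R^d$. Finally,
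$$
\int_{\T^d}\frac{\E(U^+)+\E(U^-)}2=\int_{\T^d}\Big(\E(U)+\frac12\rho\,\zeta'^2|y|^2\Big).
$$
Combining this with (\ref{relax}), (\ref{Lbound}) and (\ref{jensen}), we find
$$
I(U)-J\ge c\int_{t_0}^T\!\!\int_{\T^d}h\,|w(t,x+y)-w(t,x-y)|^2-C|y|^2.
$$
If $U$ is optimal, this bounds the difference quotients of $w$ and proves (\ref{H1}).

Now let $h(T)>0$, and suppose that $w(T,\cdot)$ jumps across a hypersurface at a point where the unit normal is $e$. Let $\psi_r\ge0$ be a standard mollifier supported in the ball of radius $r$. Put
$$
w_r=w(\psi_r*U),\qquad g_r(t,x)=w_r(t,x+2re)-w_r(t,x-2re).
$$
The equations give $|\p_tg_r|\le C/r$. We also have
$$
\|g_r(t,\cdot)\|_{L^2}\le Cr\|\nabla w(t,\cdot)\|_{L^2}.
$$
This is standard in case (a). In case (b), $w_r$ is a weighted local average of $w$, so that $|g_r|\le\int_{x-3r}^{x+3r}|\p_xw|$, which implies the bound.

For small $r$ we have $|g_r(T,\cdot)|\ge a>0$ within distance $r/2$ of a small fixed piece of the hypersurface, hence on a set of measure at least $cr$. On the same set, $|g_r(t,\cdot)|\ge a/2$ when $T-t=c'r$, if $c'>0$ is a small constant. It follows that $\|\nabla w(t,\cdot)\|_{L^2}^2\ge c/(T-t)$ for $t$ near $T$. This contradicts (\ref{H1}).
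\subsubsection*{End of proof}

\subsubsection*{Proof of Theorem \ref{rigid}}
The reflection $x\mapsto-x$ changes the sign of $\F$. So, if the ratio is constant, we may assume $\F(v)=\kappa\E(v)+av+a_0$ with $\kappa>0$. If $W$ is given by Theorem \ref{scalarthm}, then $(W+a\int_t^Th)/\kappa$ calibrates $u$ for the cost $\E$.

If the ratio is not constant, it is strictly monotone and nonzero on some open interval, where we may assume $\F''>0$. Take $u^->u^+$ in this interval. Let $\bar u$, $\bar\F$, $\bar\E$ be the means of the values of $v$, $\F(v)$, $\E(v)$ at $v=u^\pm$. The point $(\bar u,\bar\F)$ is interior to the convex hull of the graph of $\F$. Hence $L$ is finite and continuous near this point, and has a subgradient $(A,B)$ there. By convexity $L(\bar u,\bar\F)\le\bar\E$, and we claim that
\begin{equation}\label{strict}
L(\bar u,\bar\F)<\bar\E.
\end{equation}
Otherwise the function $g(v)=\E(v)-\bar\E-A(v-\bar u)-B(\F(v)-\bar\F)$ is nonnegative, while $g(u^-)+g(u^+)=0$. So $u^\pm$ are double zeros of $g$, and by Rolle's theorem $g''$ has two distinct zeros between them. But $g''=\E''(1-B\F''/\E'')$ has at most one. This proves (\ref{strict}).

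Let $u_0=u^-$ on $(-\frac12,0)$ and $u_0=u^+$ on $(0,\frac12)$. For small $t$ and $|x|$, the entropy solution consists of these two states, separated by a shock $x=st$. Let $\zeta\ge0$ be smooth, nonzero and supported in small positive times. In the layer $|x-st|<\epsilon\zeta(t)$, replace $(u,\F(u))$ by
$$
\Big(\bar u,\ \bar\F+\frac\epsilon2\zeta'(t)(u^--u^+)\Big).
$$
The Rankine--Hugoniot relation holds on both sides of the layer, whose speeds are $s\pm\epsilon\zeta'$. So (\ref{relax}) applies. For small $\epsilon$, we have $L<\bar\E$ in the layer by (\ref{strict}), whereas the mean of $\E(u)$ across the layer is $\bar\E$. Thus $J<I(u)$.
\subsubsection*{End of proof}

\section{Proof of Theorem \ref{main}}\label{s4}
We first reduce the construction of $W$ to a linear hyperbolic system for $\sigma$, with the condition $\sigma=0$ on the shocks. We solve this system along characteristics that change family at the shocks. To leading order, $\sigma$ is an integral of the distance between two such paths, which gives its sign. Uniqueness is proved last.

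We lift everything to $x\in\R$ and call \emph{strips} the closed regions between consecutive shocks. We write $\lambda_i$, $r_i$, $f_\rho$, $f_q$ for their values at $U(t,x)$, and $D_i=\p_t+\lambda_i\p_x$. We take $N\ge2$, so that $h(T)=h'(T)=0$. The constants $c,C>0$ do not depend on $N$.

\subsection{Reduction to a linear system}
Suppose that $\sigma$ and $j$ are Lipschitz, periodic and zero at $t=T$, that $\sigma$ satisfies (\ref{sigma}), and that almost everywhere
\begin{equation}\label{linear}
\p_t\sigma+\p_xj-h'=0,\qquad\p_t(j-f_q\sigma)+\p_x(f_\rho\sigma)=0.
\end{equation}
Since $\sigma$ vanishes on the shocks, $f_\rho\sigma$ and $f_q\sigma$ are Lipschitz. So (\ref{linear}) holds in the sense of distributions. Define
$$
W_1=-\int_t^Tf_\rho\sigma\,d\tau,\qquad W_2=-\int_t^Tj\,d\tau.
$$
By (\ref{linear}), $\p_xW_2=h-\sigma$ and $\p_xW_1=f_q\sigma-j$. Thus $W$ is $C^{1,1}$ and satisfies (\ref{formula}). The expression maximized in (\ref{K}) becomes
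$$
\sigma\,\big(\nabla f(U)\cdot V-f(V)\big).
$$
It is largest at $V=U$, because $\sigma\ge0$ and $f$ is convex. Hence $W$ calibrates $U$.

To solve (\ref{linear}), introduce
\begin{equation}\label{Pdef}
P_1=j-\lambda_2\sigma,\qquad P_2=j-\lambda_1\sigma,\qquad\beta_1=D_2\lambda_1,\qquad\beta_2=D_1\lambda_2.
\end{equation}
The $\beta_i$ are computed in each strip, where they are $C^1$. Add $\lambda_i$ times the first equation of (\ref{linear}) to the second, and use $\p_tf_q-\p_xf_\rho=\beta_1+\beta_2$. This shows that, away from the shocks, (\ref{linear}) is equivalent to
\begin{equation}\label{char}
D_iP_i=\lambda_ih'+\beta_i\sigma,\qquad i=1,2.
\end{equation}

\subsection{Solution along broken characteristics}
By (\ref{lax}), the four characteristic fields adjacent to a shock are transversal to it, and exactly one of them leaves it as time increases. We call that one \emph{outgoing}. It is the first field on the left of a 2-shock, and the second field on the right of a 1-shock.

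We define a path $X_i(\tau;t,x)$, $t\le\tau\le T$, with a type $\iota(\tau)\in\{1,2\}$, as follows. It starts from $x$ with type $i$ and solves $\dot X=\lambda_\iota(\tau,X)$. Whenever it is on a shock, including at $\tau=t$, it continues along the outgoing field and takes the type of that field. In particular, the two paths starting from a point of a shock are identical. The following proposition is proved in the Appendix.

\begin{Proposition}\label{paths}
The paths are well defined, and there is $t_1>0$, depending only on $U$, such that the following holds.
\begin{enumerate}
\item[(i)] $|X_i(\tau;t,x)-X_i(\tau;t,x')|\le C|x-x'|$. The set of times $\tau$ at which these two paths have different types has measure at most $C|x-x'|$.
\item[(ii)] Let $\Delta=X_2(\tau;t,x)-X_1(\tau;t,x)$ and $\delta=\delta(t,x)$. Then
$$
|\Delta|\le C\min\{\tau-t,\delta\},
$$
and $\Delta\ge c\min\{\tau-t,\delta\}$ if $\tau-t\le t_1$.
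\end{enumerate}
\end{Proposition}

Let $\mathcal B$ be the Banach space of continuous functions $\sigma$ on $[0,T]\times\T$ which vanish on the shocks and have finite norm
$$
\|\sigma\|=\sup_{t<T}\left(\frac{\sup_x|\sigma(t,x)|}{h(t)}+\frac{\Lip\sigma(t,\cdot)}{|h'(t)|}\right).
$$
Its elements satisfy $|\sigma|\le\|\sigma\|\,\omega$. We shall use
\begin{equation}\label{hN}
h\le\frac TN|h'|,\qquad\int_t^Th\le\frac TNh(t),\qquad\int_t^T|h'|=h(t).
\end{equation}
Multiplication by a function which is $C^1$ on each strip is bounded on $\mathcal B$, uniformly in $N$. This follows from (\ref{hN}), since the jumps of such a function occur where $\sigma=0$.

Given $\sigma\in\mathcal B$, we now \emph{define} the periodic functions
\begin{equation}\label{P}
P_i(t,x)=-\int_t^T\big(\lambda_\iota h'+\beta_\iota\sigma\big)(\tau,X_i(\tau;t,x))\,d\tau.
\end{equation}
They are equal on the shocks. Since $\lambda_\iota=\dot X_i$ along the path, an integration by parts gives
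$$
P_i=\int_t^Th''(\tau)(X_i-x)\,d\tau-R_i\sigma,\qquad
R_i\sigma=\int_t^T(\beta_\iota\sigma)(\tau,X_i)\,d\tau.
$$
By (\ref{hN}) and Proposition \ref{paths}(i),
\begin{equation}\label{R}
|R_i\sigma|\le\frac CN\|\sigma\|\,h(t),\qquad
\Lip R_i\sigma(t,\cdot)\le C\|\sigma\|\,h(t)\le\frac CN\|\sigma\|\,|h'(t)|.
\end{equation}
For the second bound, compare the paths from $x$ and $x'$. The times at which they have the same type contribute at most $C\|\sigma\||x-x'|\int_t^T|h'|$. The other times contribute at most $C\|\sigma\||x-x'|h(t)$.

It follows that $P_i$ is Lipschitz in $x$, uniformly in $t$. It is also Lipschitz in $t$. Indeed, for $t'>t$ and $y=X_i(t';t,x)$, we have
$$
P_i(t,x)=P_{\iota(t')}(t',y)+O(t'-t),\qquad|y-x|\le C(t'-t).
$$
If $\iota(t')\ne i$, then $\delta(t',y)\le C(t'-t)$, so that $P_1-P_2=O(t'-t)$ at $(t',y)$.

In view of (\ref{Pdef}), we must solve $(\lambda_2-\lambda_1)\sigma=P_2-P_1$, that is,
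\begin{equation}\label{fixed}
\sigma=\frac{\Gamma+R\sigma}{\lambda_2-\lambda_1},\qquad
\Gamma=\int_t^Th''(\tau)\,\Delta\,d\tau,\qquad R=R_1-R_2.
\end{equation}
Both $\Gamma$ and $R\sigma$ are continuous and vanish on the shocks. We have $\int_t^Th''=|h'(t)|$ and $\int_t^Th''(\tau)(\tau-t)\,d\tau=h(t)$, so Proposition \ref{paths} gives $\|\Gamma\|\le C$. By (\ref{R}), $\|R\sigma\|\le C\|\sigma\|/N$. For large $N$, the contraction principle therefore gives a solution $\sigma\in\mathcal B$ of (\ref{fixed}), with
\begin{equation}\label{bounds}
|\sigma|\le C\omega,\qquad|R\sigma|\le\frac CN\,\omega.
\end{equation}

The functions $\sigma$ and $j:=P_1+\lambda_2\sigma=P_2+\lambda_1\sigma$ are Lipschitz and vanish at $t=T$. By (\ref{P}), equation (\ref{char}) holds at every point off the shocks where $P_i$ is differentiable. So (\ref{linear}) holds almost everywhere.

\subsection{Positivity}
Extend $h$ by zero beyond $T$. Since $h(t+\delta)\le h(t)\exp(-\delta|h'(t)|/h(t))$, we have
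$$
\int_t^Th''(\tau)\min\{\tau-t,\delta\}\,d\tau=h(t)-h(t+\delta)\ge\frac\omega2.
$$
If $t+t_1<T$, the part of this integral over $(t+t_1,T)$ is at most
$$
|h'(t+t_1)|\min\{T,\delta\}\le\Big(1-\frac{t_1}T\Big)^{N-1}|h'(t)|\min\{T,\delta\}\le\epsilon_N\,\omega,
$$
where $\epsilon_N=(NT/t_1)(1-t_1/T)_+^{N-1}$ tends to $0$. Here we used $|h'(t)|\le Nh(t)/t_1$. By Proposition \ref{paths}(ii),
$$
\Gamma\ge(c/2-C\epsilon_N)\,\omega.
$$
Together with (\ref{fixed}) and (\ref{bounds}), this proves (\ref{sigma}) for large $N$. The construction of $W$ is complete.

\subsection{Uniqueness of the maximizer}
Any maximizer $\tilde W\in\mathcal A$ calibrates $U$. So, almost everywhere and for all $V\in\mathcal W$,
\begin{equation}\label{ineq}
\p_t\tilde W\cdot(V-U)+\p_x\tilde W\cdot(\F(V)-\F(U))\le h\,(f(V)-f(U)).
\end{equation}
Differentiating at $V=U$ in the direction $r_i$ gives $r_i\cdot D_i\tilde W=h\,r_i\cdot\nabla f(U)$. Put $Y=\tilde W-W$ and $y_i=r_i\cdot Y$. In each strip,
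\begin{equation}\label{y}
|D_iy_i|=|Y\cdot D_ir_i|\le C(|y_1|+|y_2|).
\end{equation}

We also need a condition on each shock $x=s(t)$. Write $[U]=U^--U^+$ and $[f]=f(U^-)-f(U^+)$. Apply (\ref{ineq}) at $x=s(t)+\xi$, $0<\xi<\epsilon$, with $V=U^-(t)$. By the Rankine--Hugoniot relation,
$$
[U]\cdot\frac d{dt}\tilde W(t,s(t)+\xi)\le h[f]+C\epsilon\big(h+|\p_t\tilde W|+|\p_x\tilde W|\big).
$$
Multiply by a $C^1$ function $\varphi(t)\ge0$ with $\varphi(0)=0$, integrate in $t$, average in $\xi$, and let $\epsilon\to0$. The error term tends to zero, because the derivatives of $\tilde W$ are integrable. We obtain, for the trace of $\tilde W$ on the shock,
$$
-\int_0^T(\varphi[U])'\cdot\tilde W(t,s(t))\,dt\le\int_0^T\varphi\,h\,[f]\,dt.
$$
The same argument on the left of the shock, with $V=U^+(t)$, gives the opposite inequality. So equality holds, both for $\tilde W$ and for $W$. By linearity it holds without the sign condition on $\varphi$. Subtracting, we get, for almost every $t$,
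\begin{equation}\label{bc}
[U](t)\cdot Y(t,s(t))=-\int_t^T[U]'(\tau)\cdot Y(\tau,s(\tau))\,d\tau.
\end{equation}

Let $y^{\rm out}$ be the trace of $y_i$ for the outgoing field. We have $[U]=[\rho](1,s')$ with $[\rho]\ne0$, and $s'$ differs from the outgoing speed. Hence $|Y|\le C(|y^{\rm out}|+|[U]\cdot Y|)$ on the shock. By (\ref{bc}) and Gronwall's lemma,
\begin{equation}\label{trace}
\int_t^T|Y(\tau,s(\tau))|\,d\tau\le C\int_t^T|y^{\rm out}(\tau)|\,d\tau.
\end{equation}

Let $\Lambda\ge1$. On each strip choose Lipschitz functions $a_1,a_2\ge1$, compatibly with periodicity. We require that, on each side of the strip, $a_i=\Lambda$ if the $i$-th field is outgoing there, and $a_i=1$ otherwise. Set $e(t)=\sum_i\int_\T a_i|y_i|$. Integrate $\p_t(a_i|y_i|)+\p_x(\lambda_ia_i|y_i|)$ over the strips between times $t$ and $T$. By (\ref{y}), transversality and $Y(T,\cdot)=0$,
$$
e(t)\le C_\Lambda\int_t^Te+\sum_k\int_t^T\Big(C|Y(\tau,s_k(\tau))|-c\Lambda|y_k^{\rm out}(\tau)|\Big)d\tau,
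$$
where $c$ and $C$ do not depend on $\Lambda$. For large $\Lambda$, the sum is nonpositive by (\ref{trace}). Gronwall's lemma then gives $Y=0$, and Theorem \ref{main} is proved.

\section{Appendix: Proof of Proposition \ref{paths}}
In each strip the speeds are bounded and Lipschitz. The strips have width bounded below. By (\ref{lax}), there is $\eta>0$ such that, within distance $\eta$ of a shock and on either side of it, each relative speed $\lambda_i-s_k'$ has a fixed sign and modulus at least $c$. This has two consequences.

First, a path which leaves a shock cannot return to it without meeting another one. So successive visits to shocks are separated by a time $t_*>0$. The paths are thus well defined, and each makes at most $1+T/t_*$ visits.

Second, a path at distance $\epsilon\le\eta$ from a shock either follows the outgoing field, or reaches that shock within time $C\epsilon$, unless time $T$ comes first.

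\emph{Proof of (i).} By subdividing the interval between $x$ and $x'$, we may assume that they lie in the same strip and are as close as we wish. Call the two paths \emph{synchronized} when they have the same type and move in the same strip. While this holds, their distance grows at most exponentially. It holds initially, unless one of them starts on a shock, and it can only cease when one of them is on a shock.

Suppose that one path is on a shock and the other is at a small distance $\epsilon$. By the second observation, they are synchronized again within time $C\epsilon<t_*$, unless $T$ comes first, and meanwhile their distance stays below $C\epsilon$. The number of these events is bounded. Both assertions of (i) follow.

\emph{Proof of (ii).} We have $|\Delta|\le C(\tau-t)$ because the speeds are bounded. We have $|\Delta|\le C\delta$ by (i), because $\Delta=0$ when the starting point is on a shock.

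For the lower bound we may assume $\delta>0$. Choose $t_1$ so small that the following holds during $[t,t+t_1]$. The two paths together meet at most one shock, and if they meet one, both stay within distance $\eta$ of it. Moreover $\lambda_2(\tau,X_2)-\lambda_1(\tau,X_1)\ge c$ as long as both are in the same strip.

Then $\Delta\ge c(\tau-t)$ up to the first time $\tau_1$ at which one path meets a shock. If there is no such time in the interval, we are done. Otherwise $\tau_1-t\ge c\delta$, so $\Delta(\tau_1)\ge c\delta$. It remains to show that $\Delta\ge c\Delta(\tau_1)$ afterwards. The reflection $x\mapsto-x$ exchanges the two families, so we may assume that the shock is a 2-shock.

If the paths start on its left, it is $X_2$ that meets it. After $\tau_1$, both paths follow the first field in the same strip. By Gronwall's lemma, $\Delta\ge c\Delta(\tau_1)$.

If they start on its right, $X_1$ crosses it first. Until $X_2$ arrives, the shock lies between the two paths. Adding their distances to it, we find
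$$
\Delta(\tau)\ge c(\tau-\tau_1)+\big(\Delta(\tau_1)-C(\tau-\tau_1)\big)_+\ge c'\Delta(\tau_1).
$$
After $X_2$ arrives, both paths follow the first field on the left of the shock, and Gronwall's lemma applies again. This completes the proof.

\end{document}
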